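\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rrank}{\operatorname{\real\text{-}rank}}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1. #2}\ }

\title{The converse of the Calabi--Markus phenomenon}
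\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a closed, connected subgroup of a linear semisimple Lie group~$G$. If $G = CHC$ for some compact set~$C$, then only finite groups act properly on $G/H$. We show that the converse is false. There is a counterexample in every simple group of real rank at least three whose restricted root system is not~$A_3$; for instance, in $\SL(5,\real)$, $\SP(6,\real)$ and $\SO(3,4)$. On the other hand, the converse is always true up to a logarithmic error, and it is exactly true if $H$ is algebraic or every simple factor of~$G$ has real rank at most two.
\end{abstract}

\section{Introduction}

\begin{Definition}
Let $H$ be a closed, connected subgroup of a connected, semisimple, linear, real Lie group~$G$.
\begin{itemize}
\item The space $G/H$ exhibits the \emph{Calabi--Markus phenomenon} if no infinite discrete subgroup of~$G$ acts properly on it.
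\item Following H.~Oh and D.~Witte \cite{OW}, we call $H$ a \emph{Cartan-decomposition subgroup} if $G = CHC$ for some compact $C \subset G$.
\end{itemize}
\end{Definition}

\begin{Example}
The second property implies the first, because it provides a compact subset of $G/H$ that meets all of its own translates. The original instance is de~Sitter space $\SO(1,n)/\SO(1,n-1)$, due to E.~Calabi and L.~Markus \cite{CM}.
\end{Example}

To decide which homogeneous spaces exhibit the Calabi--Markus phenomenon is a basic problem in the theory of discontinuous groups (see the survey \cite{Kob97}). T.~Kobayashi \cite{Kob89} solved it when $H$ is reductive: each of the two properties is then equivalent to $\Rrank H = \Rrank G$. He also treated solvable ambient groups \cite{Kob93}. For nonreductive~$H$, Cartan-decomposition subgroups have been studied in real rank two, by Oh and Witte \cite{OW} and by A.~Iozzi and Witte \cite{IW}. The criterion used there implies that the two properties agree in that setting as well. Thus, it is natural to ask whether the equality $G = CHC$ is the only cause of the Calabi--Markus phenomenon. Our main result is that it is not.

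\begin{Theorem} \label{false}
Assume that some simple factor of~$G$ has real rank at least three, and that the restricted root system of this factor is not of type~$A_3$. Then $G$ has a closed, connected, solvable subgroup~$H$, with $\dim H = \Rrank G$, such that
\begin{enumerate}
\item $G/H$ exhibits the Calabi--Markus phenomenon; but
\item $H$ is \textbf{not} a Cartan-decomposition subgroup.
\end{enumerate}
\end{Theorem}

\begin{Example}
For $G = \SL(5,\real)$, the construction gives
$$ H = \left\{ \left.
\begin{pmatrix}
e^{a+t} & t e^{a+t} & s & 0 & 0 \\
0 & e^{a+t} & 0 & 0 & 0 \\
0 & 0 & e^{a-2t} & 0 & 0 \\
0 & 0 & 0 & e^{b} & 0 \\
0 & 0 & 0 & 0 & e^{-3a-b}
\end{pmatrix}
\ \right|\ a,b,s,t \in \real \right\} . $$
\end{Example}

To say how far the converse can fail, we need the Cartan projection.

\begin{Notation}
Fix an Iwasawa decomposition $G = KAN$. Let $\Lie a$ be the Lie algebra of~$A$, let $\Sigma$ be the restricted root system, let $W$ be its Weyl group, and let $\Lie a^+$ be the closed positive chamber. Give $\Lie a$ the norm that comes from the Killing form. The \emph{Cartan projection} $\mu \colon G \to \Lie a^+$ is defined by $g \in K \exp\bigl(\mu(g)\bigr) K$. For a closed subgroup~$H$, put
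$$ \delta_H(x) = \dist\bigl(x, W \mu(H)\bigr), \qquad x \in \Lie a . $$
Then $H$ is a Cartan-decomposition subgroup exactly when $\delta_H$ is bounded (see~\ref{BK}).
\end{Notation}

\begin{Theorem} \label{true}
Let $H$ be a closed, connected subgroup of~$G$, and assume that $G/H$ exhibits the Calabi--Markus phenomenon.
\begin{enumerate}
\item \label{true-log} There is a constant~$C$, such that $\delta_H(x) \le C \log\bigl(2 + \|x\|\bigr)$ for all $x \in \Lie a$.
\item \label{true-alg} If $H$ is the identity component of a real algebraic group, then $H$ is a Cartan-decomposition subgroup.
\item \label{true-rank} If every simple factor of~$G$ has real rank at most two, then $H$ is a Cartan-decomposition subgroup.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
Assume that no simple factor of~$G$ has restricted root system~$A_3$. The following are equivalent:
\begin{enumerate}
\item for every closed, connected subgroup~$H$, the space $G/H$ exhibits the Calabi--Markus phenomenon only if $H$ is a Cartan-decomposition subgroup;
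\item every simple factor of~$G$ has real rank at most two.
\end{enumerate}
\end{Corollary}

\begin{Remark}
We do not know whether there is a counterexample in type~$A_3$, that is, in $\SL(4)$ over the reals, the complex numbers or the quaternions. By Theorem~\ref{true}, it would have to be nonalgebraic.
\end{Remark}

\begin{Remark}
Kobayashi's duality theorem \cite{Kob96} states that $H$ is determined, up to multiplication by compact sets on both sides, by the collection of all \emph{subsets} of~$G$ that act properly on $G/H$. Theorem~\ref{false} shows that discrete subgroups do not suffice for this purpose, because they cannot tell $H$ from~$G$.
\end{Remark}

The counterexamples rest on a mismatch of scales. The Cartan projection of $g^n$ involves only two orders of magnitude, $n$ and $\log n$, whereas a general sequence in~$G$ may involve as many as the real rank. In real rank two, there are subgroups whose Cartan projection misses a region of logarithmic width along a wall. These were found in \cite{OW, IW}, by comparing the norm of a matrix with the norm of its exterior square. We place such a subgroup inside~$G$ and enlarge it by a torus that centralizes it. The pigeonhole principle then shows that the enlarged group accounts for every sequence of powers, although it misses a tower of exponentials.

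The sections are arranged as follows. Section~\ref{prelim} collects standard facts. Section~\ref{cyclic} reduces the Calabi--Markus phenomenon to a condition on explicit curves in~$\Lie a$. Section~\ref{true-section} proves Theorem~\ref{true}. Section~\ref{ranktwo} calculates the Cartan projections of three subgroups in real rank two, and Section~\ref{false-section} uses them to prove Theorem~\ref{false}.

\section{Preliminaries on the Cartan projection} \label{prelim}

\begin{Notation}
For subsets $E$ and~$F$ of a normed vector space, $E \approx F$ means that the Hausdorff distance between them is finite. The symbol $O(1)$ stands for a bounded quantity, and $C$ for a constant that may change from line to line.
\end{Notation}

\begin{Theorem}[{Benoist \cite{Ben}, Kobayashi \cite{Kob96}; see \cite[Lem.~2.3]{Kas} for (1)}] \label{BK}
Let $H$ be a closed, connected subgroup of~$G$.
\begin{enumerate}
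\item \label{BK-lip} For all $g, g_1, g_2 \in G$, we have $\|\mu(g_1 g g_2) - \mu(g)\| \le \|\mu(g_1)\| + \|\mu(g_2)\|$.
\item \label{BK-proper} A discrete subgroup~$\Gamma$ acts properly on $G/H$ if and only if, for each~$R$, only finitely many $\gamma \in \Gamma$ satisfy $\delta_H\bigl(\mu(\gamma)\bigr) \le R$.
\item $H$ is a Cartan-decomposition subgroup if and only if $\delta_H$ is bounded.
\end{enumerate}
\end{Theorem}

The function $\delta_H$ is $W$-invariant and $1$-Lipschitz. It is also even, because $\mu(h^{-1}) \in -W\mu(h)$. Both of the properties we are studying depend only on $\delta_H$ modulo bounded functions, so the following well-known lemma allows us to assume $H \subset AN$.

\begin{Lemma}[{cf.\ \cite[Lem.~2.9]{OW}}] \label{inAN}
For every closed, connected subgroup~$H$ of~$G$, there is a closed, connected subgroup~$H'$ of $AN$, such that $\delta_H - \delta_{H'}$ is bounded.
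\end{Lemma}

\begin{proof}
By the Levi and Iwasawa decompositions, $H$ has a closed, connected, cocompact, solvable subgroup. So we may assume $H$ is solvable. The identity component of its Zariski closure has the form $T \ltimes S$, where $T$ is a compact torus and $S$ is conjugate to a subgroup of $AN$. This group has the same commutator subgroup as~$H$, so it normalizes~$H$. Hence $TH$ is a closed, connected group, and $TH = T \ltimes (TH \cap S)$. Let $H'$ be a conjugate of $TH \cap S$ that lies in $AN$, and apply \ref{BK}(\ref{BK-lip}).
\end{proof}

We recall that every connected Lie subgroup of $AN$ is closed, and is diffeomorphic to its Lie algebra under the exponential map.

\begin{Remark} \label{omin}
We use two o-minimal structures on the real field.
\begin{itemize}
\item The structure $\real_{\exp}$, generated by the exponential function, is o-minimal \cite{Wil}.
\item The structure $\real^{\real}$, generated by the power functions $s \mapsto s^r$ for $r \in \real$, is o-minimal. Moreover, every positive definable function~$f$ on a half-line satisfies $f(s) \sim c s^r$ as $s \to \infty$, for some $c > 0$ and $r \in \real$ \cite{Mil}.
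\end{itemize}
In either structure, a definable function of one variable is eventually continuous and monotone, and a definable family of nonempty sets has a definable section \cite[Chaps.~3 and~6]{vdD}.
\end{Remark}

\section{When does a cyclic group act properly?} \label{cyclic}

In this section, Lemma~\ref{powers} describes the Cartan projection of a sequence of powers. Proposition~\ref{criterion} then turns this into a test for the Calabi--Markus phenomenon.

\begin{Definition}
A \emph{Jordan pair} is a pair $(X,Y) \in \Lie a \times \Lie a$, such that either $Y = 0$, or $Y$ is the neutral element of an $\Lie{sl}_2$-triple that commutes with~$X$. In either case,
\begin{equation} \label{integral}
\alpha(Y) \in \integer \quad \text{for every $\alpha \in \Sigma$.}
\end{equation}
\end{Definition}

\begin{Lemma} \label{powers}
For each $g \in G$, there is a Jordan pair $(X,Y)$, such that
$$ \mu(g^n) \in W \bigl( nX + (\log n) Y \bigr) + O(1) \qquad \text{for $n \ge 1$.} $$
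Every Jordan pair arises in this way.
\end{Lemma}

\begin{proof}
Let $g = e \exp(X) \exp(Z)$ be the Jordan decomposition, with $e$ elliptic, $X$ hyperbolic and $Z$ nilpotent. If $Z = 0$, conjugate $X$ into~$\Lie a$ and let $Y = 0$.

If $Z \neq 0$, apply the Jacobson--Morozov Theorem in the centralizer of~$X$, which is reductive. This yields a homomorphism $\varphi \colon \SL(2,\real) \to G$ that centralizes~$X$ and sends $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ to $\exp Z$. Let $Y = d\varphi\bigl(\diag(1,-1)\bigr)$. Since $X$ and~$Y$ are commuting hyperbolic elements, we may conjugate both into~$\Lie a$. The larger singular value of $\left(\begin{smallmatrix} 1 & n \\ 0 & 1 \end{smallmatrix}\right)$ is comparable to~$n$. Therefore $g^n$ is obtained from $\exp\bigl(nX + (\log n) Y\bigr)$ by multiplying on both sides by bounded elements.

For the last assertion, take $g = \exp(X+Z)$, where $Z$ is the nilpositive element of the triple (or $Z = 0$, if $Y = 0$).
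\end{proof}

\begin{Proposition} \label{criterion}
Let $H$ be a closed, connected subgroup of~$G$. An infinite discrete subgroup of~$G$ acts properly on $G/H$ if and only if there is a Jordan pair $(X,Y)$, such that
$$ \delta_H\bigl( nX + (\log n) Y \bigr) \to \infty \quad \text{as $n \to \infty$.} $$
\end{Proposition}

\begin{proof}
Given such a pair, choose~$g$ as in Lemma~\ref{powers}. Because $\delta_H$ is even, we have $\delta_H\bigl(\mu(g^n)\bigr) \to \infty$ as $|n| \to \infty$. So $\langle g \rangle$ is infinite and discrete, and it acts properly, by \ref{BK}(\ref{BK-proper}).

Conversely, suppose an infinite discrete subgroup~$\Gamma$ acts properly. A torsion subgroup of a real linear group has an abelian subgroup of finite index, by a theorem of Schur \cite[Thm.~36.14]{CR}. That subgroup is diagonalizable over the complex numbers, with eigenvalues of modulus one, so it is bounded. Hence $\Gamma$ is not a torsion group. Apply Lemma~\ref{powers} and \ref{BK}(\ref{BK-proper}) to an element of infinite order.
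\end{proof}

In particular, the Calabi--Markus phenomenon implies:
\begin{equation} \label{noray}
\text{there is no $X \in \Lie a$, such that $\delta_H(tX) \to \infty$ as $t \to \infty$.}
\end{equation}

\section{When is the converse true?} \label{true-section}

We show that \eqref{noray} alone implies the three conclusions of Theorem~\ref{true}. Lemma~\ref{tame} treats subgroups in which no logarithms can occur, and Lemma~\ref{untwist} compares an arbitrary subgroup with one of these. Proposition~\ref{rank2} removes the error term in low rank. The first lemma is a curve-selection argument of the kind used for logarithmic limit sets (cf.\ \cite{Ale}).

\begin{Lemma} \label{tame}
Let $H$ be a closed subgroup of~$G$ that is definable in $\real^{\real}$. If $\delta_H$ is unbounded, then there exist $X \in \Lie a$ and $c > 0$, such that $\delta_H(tX) \ge ct$ for all large~$t$.
\end{Lemma}

\begin{proof}
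Let $\alpha_1, \ldots, \alpha_r$ be the simple roots. The coordinates $a_i = e^{\alpha_i(\log a)}$ identify $A$ semialgebraically with $(\real_{>0})^r$. The set $E = A \cap KHK = \exp\bigl(W\mu(H)\bigr)$ is definable. So is the function
$$ D(a) = \inf_{b \in E} \, \max_i \, \max \{ a_i/b_i, \ b_i/a_i \} . $$
Note that $\log D(\exp x)$ is within a bounded factor of $\delta_H(x)$.

Because $D$ is unbounded, there is a definable curve $a \colon [1,\infty) \to A$ with $D\bigl(a(s)\bigr) \ge s$. By Remark~\ref{omin}, each coordinate of $a(s)$ is asymptotic to a multiple of a power of~$s$. This means that $\log a(s) = (\log s) X + O(1)$ for some $X \in \Lie a$ and all large~$s$. Now set $t = \log s$.
\end{proof}

\begin{Lemma} \label{untwist}
Let $H$ be a closed, connected subgroup of $AN$. Then $H$ is definable in $\real_{\exp}$, and there is a closed, connected subgroup $H^\flat$ of $AN$ that is definable in $\real^{\real}$, such that
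$$ |\delta_H(x) - \delta_{H^\flat}(x)| \le C \log\bigl(2 + \|x\|\bigr) \qquad \text{for all $x \in \Lie a$.} $$
\end{Lemma}

\begin{proof}
Let $\Lie u = \Lie h \cap \Lie n$ and $U = \exp \Lie u$, so $U$ is an algebraic group and $[\Lie h, \Lie h] \subset \Lie u$. Let $\Lie c$ be a Cartan subalgebra of~$\Lie h$. Then $\Lie h = \Lie c + \Lie u$. Choose a vector-space complement $\Lie c_1$ to $\Lie c \cap \Lie u$ in~$\Lie c$. Because $H/U$ is abelian, we have $H = \exp(\Lie c_1) \, U$.

For $Z \in \Lie c$, let $Z = Z_s + Z_n$ be the Jordan decomposition. Both terms belong to $\Lie a + \Lie n$, and $Z_s$ normalizes~$\Lie u$. The algebra~$\Lie c$ is nilpotent and has real eigenvalues, so the underlying vector space is the sum of its generalized weight spaces, and $Z_s$ is a scalar on each of these. Therefore $Z \mapsto Z_s$ is linear, and its image~$\Lie t$ is diagonalizable over~$\real$. Let $H^\flat = \exp(\Lie t) \, U$. This is a connected subgroup of $AN$, and it is definable in $\real^{\real}$.

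The elements of $H$ and~$H^\flat$ correspond to each other by
$$ h = \exp(Z_n) \, h^\flat, \qquad h^\flat = \exp(Z_s) \, u \qquad (Z \in \Lie c_1, \ u \in U) . $$
This formula shows that $H$ is definable in $\real_{\exp}$. The matrices $h$ and~$h^\flat$ both have the eigenvalues of $\exp(Z_s)$, and $Z \mapsto Z_s$ is injective on~$\Lie c_1$. Hence
$$ \|Z\| \le C \min \bigl\{ \|\mu(h)\|, \|\mu(h^\flat)\| \bigr\} . $$
Since $\exp(Z_n)$ is a polynomial function of~$Z$, we see from \ref{BK}(\ref{BK-lip}) that
$$ \|\mu(h) - \mu(h^\flat)\| \le \|\mu(\exp Z_n)\| \le C \log\bigl(2 + \|Z\|\bigr) . $$
Both $W\mu(H)$ and $W\mu(H^\flat)$ contain~$0$, so the point of either set that is nearest to~$x$ has norm at most $2\|x\|$. The desired estimate follows.
\end{proof}

For simple groups of real rank two, the next result is essentially the criterion of \cite[Prop.~3.24]{OW} and \cite[\S3]{IW}, which goes back to an observation of Benoist. We include a proof.

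\begin{Proposition} \label{rank2}
Assume that every simple factor of~$G$ has real rank at most two. If a closed, connected subgroup~$H$ of $AN$ satisfies \eqref{noray}, then $\delta_H$ is bounded.
\end{Proposition}

\begin{proof}
For each $X \in \Lie a$, the function $t \mapsto \delta_H(tX)$ is definable in $\real_{\exp}$, so it is eventually monotone. By \eqref{noray}, it is bounded. This settles the case of real rank one.

\case{1}{Assume $\Rrank G = 2$.}
Let $X_1$ and~$X_2$ span the walls of~$\Lie a^+$. For $j = 1,2$, there is a definable curve $\gamma_j \colon [0,\infty) \to H$ with
$$ \|\mu(\gamma_j(t)) - tX_j\| \le C . $$
It is eventually continuous. After changing it on a bounded interval and enlarging~$C$, we may assume that it is continuous and starts at the identity.

If $\dim H = 1$, then $\gamma_1$ and~$\gamma_2$ must run out the two different ends of $H \cong \real$. So $\mu(H)$ is within a bounded distance of the walls, and $X_1 + X_2$ violates \eqref{noray}. Thus, $H$ is diffeomorphic to $\real^d$ with $d \ge 2$.

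Let $x \in \Lie a^+$ be at distance more than~$C$ from both walls. For large~$T$, we may join $\gamma_1(T)$ to $\gamma_2(T)$ by an arc in~$H$ on which $\|\mu\| > \|x\|$. Together with the initial segments of $\gamma_1$ and~$\gamma_2$, this arc forms a loop whose image under~$\mu$ winds once around~$x$. The loop is null-homotopic in~$H$, so $x \in \mu(H)$. Therefore $\delta_H \le 2C$.

\case{2}{The general case.}
The group $AN$ is the direct product of the corresponding subgroups $A_iN_i$ of the noncompact simple factors~$G_i$. Fix~$i$, let $p$ be the projection onto the product of the other factors, and let $H_i = H \cap A_iN_i$. The group $p(H)$ is closed and simply connected. Hence $H_i$ is connected, and every subset of~$H$ with bounded image under~$p$ lies in $H_i C_0$ for some compact set~$C_0$.

Let $X \in \Lie a_i^+$. By the first paragraph, there are $h_t \in H$ with $\mu(h_t) = tX + O(1)$. Then $p(h_t)$ is bounded, so we may take $h_t \in H_i$. Thus $H_i$ satisfies \eqref{noray} in~$G_i$, and the preceding cases show that $\delta_{H_i}$ is bounded on~$\Lie a_i$. Because $H$ contains the product of the groups~$H_i$, we conclude that $\delta_H$ is bounded.
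\end{proof}

\begin{proof}[Proof of Theorem~\ref{true}]
We know that \eqref{noray} holds. Conclusion~(\ref{true-alg}) is immediate from Lemma~\ref{tame}, because $H$ is then semialgebraic. For the other conclusions, we may assume $H \subset AN$ (see~\ref{inAN}), and (\ref{true-rank}) is Proposition~\ref{rank2}.

If $\delta_{H^\flat}$ were unbounded, then it would grow linearly along some ray (see~\ref{tame}). By Lemma~\ref{untwist}, so would~$\delta_H$, which contradicts \eqref{noray}. Hence $\delta_{H^\flat}$ is bounded, and Lemma~\ref{untwist} gives~(\ref{true-log}).
\end{proof}

\section{Three subgroups in real rank two} \label{ranktwo}

The subgroups in this section are of the kind studied in \cite{OW} and \cite[\S7]{IW}, and we use the method of calculation found there. We need the precise coefficient of the logarithm, in a form that is the same for all three, so we give the details.

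\begin{Notation} \label{marked}
A \emph{marked system} is a root system~$\Psi$ of type $A_2$ or~$B_2$, together with one orbit of its Weyl group~$W_\Psi$ on the roots. The roots in this orbit are said to be \emph{marked}. So there are three marked systems: $A_2$ with all roots marked, $B_2$ with the long roots marked, and $B_2$ with the short roots marked. Put
$$ m_\Psi(x) = \min_{\alpha \text{ marked}} |\alpha(x)|, \qquad M_\Psi(x) = \max_{\alpha \in \Psi} |\alpha(x)| , $$
and
$$ f_\Psi(x) = m_\Psi(x) - \log\bigl(1 + M_\Psi(x)\bigr) . $$
The function $f_\Psi$ is Lipschitz, even, and $W_\Psi$-invariant.
\end{Notation}

\begin{Remark} \label{slack}
For every constant~$C$, we have $\{f_\Psi \ge -C\} \approx \{f_\Psi \ge 0\}$. To see this, let $x$ be dominant, and increase the value of each simple root by~$c$. Then $m_\Psi$ increases by at least~$c$, and $M_\Psi$ increases by at most~$3c$. So $f_\Psi$ increases by at least $c - \log(1+3c)$, which exceeds~$C$ if $c$ is large.
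\end{Remark}

\begin{Proposition} \label{block}
Let $\Psi$ be a marked system, and let $L_\Psi$ be $\SL(3,\real)$ or $\SP(4,\real)$, according to its type. There is a closed, connected, two-dimensional subgroup~$B_\Psi$ of~$L_\Psi$, such that
$$ W_\Psi \, \mu(B_\Psi) \approx \{ f_\Psi \ge 0 \} . $$
\end{Proposition}

\begin{proof}
In each case, $B_\Psi$ consists of the matrices
$$ h(t,s) = \exp\bigl(t(X+Z)\bigr) \exp(sZ'), \qquad s,t \in \real . $$
Here $Z$ is a root vector for a marked simple root~$\omega$, the diagonal matrix~$X$ lies in $\ker \omega$, and $Z'$ is a root vector that commutes with~$Z$. Let $\omega'$ be the other simple root. Inversion reverses the sign of~$t$ and does not change $f_\Psi \circ \mu$, so we need only calculate for $t \ge 0$.

Let $x = \mu\bigl(h(t,s)\bigr)$, and let $x_1 \ge x_2 \ge \cdots$ be the logarithms of the singular values. Up to $O(1)$, the number $x_1$ is the logarithm of the largest matrix entry, and $x_1 + x_2$ is the logarithm of the largest $2 \times 2$ minor (in absolute value). All of the formulas for $x_1$, $x_2$, $\omega$ and~$\omega'$ below hold up to $O(1)$. We write
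$$ \tau = \log(1+t) \qquad \text{and} \qquad \nu = \max\{\sigma, \tau\} , $$
where $\sigma \ge 0$ is a function of~$s$ that is specified in each case. We realize $\SP(4,\real)$ by the form $\left(\begin{smallmatrix} 0 & I \\ -I & 0 \end{smallmatrix}\right)$.

\case{1}{Assume $\Psi = A_2$.}
Let
$$ h(t,s) = \begin{pmatrix} e^t & te^t & se^t \\ 0 & e^t & 0 \\ 0 & 0 & e^{-2t} \end{pmatrix}, \qquad \sigma = \log(1+|s|) . $$
The largest minor is $e^{2t}$ or $se^{2t}$, so $x_1 = t + \nu$ and $x_1 + x_2 = 2t + \sigma$. Hence
$$ \omega(x) = x_1 - x_2 = 2\nu - \sigma, \qquad \omega'(x) = x_2 - x_3 = 3t + 2\sigma - \nu . $$

\case{2}{Assume $\Psi = B_2$, with the long roots marked.}
Let
$$ h(t,s) = \begin{pmatrix} e^t & 0 & 0 & se^t \\ 0 & 1 & s & t \\ 0 & 0 & e^{-t} & 0 \\ 0 & 0 & 0 & 1 \end{pmatrix}, \qquad \sigma = 2\log(1+|s|) . $$
Up to sign, the nonzero minors from the first two rows are $e^t$, $se^t$, $te^t$ and $s^2e^t$, and these dominate the others. So $x_1 = t + \sigma/2$ and $x_1 + x_2 = t + \nu$. Hence
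$$ \omega(x) = 2x_2 = 2\nu - \sigma, \qquad \omega'(x) = x_1 - x_2 = t + \sigma - \nu . $$

\case{3}{Assume $\Psi = B_2$, with the short roots marked.}
Let
$$ h(t,s) = \begin{pmatrix} e^t & te^t & se^t & 0 \\ 0 & e^t & 0 & 0 \\ 0 & 0 & e^{-t} & 0 \\ 0 & 0 & -te^{-t} & e^{-t} \end{pmatrix}, \qquad \sigma = \log(1+|s|) . $$
Up to sign, the nonzero minors from the first two rows are $e^{2t}$ and $se^{2t}$. The others are at most $1 + t^2 + |s|$. So $x_1 = t + \nu$ and $x_1 + x_2 = 2t + \sigma$. Hence
$$ \omega(x) = x_1 - x_2 = 2\nu - \sigma, \qquad \omega'(x) = 2x_2 = 2t + 2\sigma - 2\nu . $$

\medskip
We now treat the three cases together. We have $m_\Psi(x) \ge \nu - O(1)$. (In Case~1, note that $3t + 2\sigma \ge 2\nu$.) Also $M_\Psi(x) \le C(1 + t + \nu) \le Ce^\nu$. Therefore $f_\Psi$ is bounded below on $\mu(B_\Psi)$. By Remark~\ref{slack}, this set lies within a bounded distance of $\{f_\Psi \ge 0\}$.

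Conversely, let $y$ be dominant, with $f_\Psi(y) \ge 0$. In Cases 2 and~3, we have $m_\Psi(y) = \omega(y)$. In Case~1, we may assume this, because $\mu(B_\Psi)$ is invariant under the opposition involution, which interchanges $\omega$ and~$\omega'$. Choose $s$ so that $\sigma = \omega(y)$, and let
$$ t = \tfrac13\bigl(\omega'(y) - \omega(y)\bigr), \qquad t = \omega'(y), \qquad \text{or} \qquad t = \tfrac12 \omega'(y) , $$
in the respective cases. Then $0 \le t \le M_\Psi(y)$, so
$$ \tau \le \log\bigl(1 + M_\Psi(y)\bigr) \le m_\Psi(y) = \sigma . $$
Thus $\nu = \sigma$, and the formulas above give $\mu\bigl(h(t,s)\bigr) = y + O(1)$.
\end{proof}

\section{When is the converse false?} \label{false-section}

Proposition~\ref{construct} builds the subgroup~$H$ of Theorem~\ref{false} from copies of the groups~$B_\Psi$. Lemma~\ref{pigeon} is then used to show that $G/H$ exhibits the Calabi--Markus phenomenon, and Lemma~\ref{tower} to show that $H$ is not a Cartan-decomposition subgroup.

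\begin{Notation}
Fix a simple factor of~$G$ as in Theorem~\ref{false}. Let $\Phi$ be the set of its restricted roots~$\alpha$ for which $2\alpha$ is not a root. This is a reduced, irreducible root system of rank at least three, and it is not~$A_3$. (Type $BC_r$ gives $\Phi = C_r$.)

We define the \emph{frames} of~$\Phi$ by Table~\ref{frames}, using the standard coordinates $x_1, \ldots, x_r$ in types $B_r$ and~$C_r$. A frame has one or two \emph{components}, and each component is a marked system. The functions of Notation~\ref{marked} are defined on~$\Lie a$ by the same formulas.
\end{Notation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$\Phi$ & frames & marked roots \\ \hline
$B_r$ ($r \ge 3$) & the roots in the span of $x_i$ and $x_j$ & $\pm x_i$, $\pm x_j$ \\
$C_r$ ($r \ge 3$) & the roots in the span of $x_i$ and $x_j$ & $\pm 2x_i$, $\pm 2x_j$ \\
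$A_r$, $D_r$ ($r \ge 4$), $E_6$, $E_7$ & subsystems of type $A_2$ & all \\
$F_4$ & subsystems $A_2$ of long roots & all \\
$E_8$ & two orthogonal subsystems $A_2$ & all
\end{tabular}
\caption{The frames in each root system.} \label{frames}
\end{table}

\begin{Remark} \label{conjugate}
The frames form a single $W$-orbit. This is clear in types $B_r$ and~$C_r$. In an irreducible, simply laced system, each subsystem~$A_2$ is conjugate to one that is spanned by two adjacent simple roots, and any two of these are conjugate. This also covers~$F_4$, whose long roots form a system~$D_4$. For~$E_8$, apply the same fact twice: the roots orthogonal to an~$A_2$ form a system~$E_6$. (See \cite{Bou} for the facts about root systems used in this section.)
\end{Remark}

\begin{Proposition} \label{construct}
Let $\Omega$ be the set of all $x \in \Lie a$ for which there is a frame with $f_\Psi(x) \ge 0$ for each of its components~$\Psi$. There is a closed, connected, solvable subgroup~$H$ of~$G$, with $\dim H = \Rrank G$, such that $W\mu(H) \approx \Omega$.
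\end{Proposition}

\begin{proof}
By a theorem of Borel and Tits \cite[Thm.~7.2]{BT}, the chosen factor of~$G$ contains a split subgroup that has the same maximal split torus and has root system~$\Phi$. Fix a frame~$\Theta$, and let $L$ be the product of the groups~$L_\Psi$ over its components. Since $\Theta$ is a closed subsystem of~$\Phi$, there is a homomorphism $\varphi \colon L \to G$, with finite kernel, that identifies the diagonal subalgebra of~$L$ with the span~$\Lie a_\Theta$ of the coroots of~$\Theta$, and the roots of~$L$ with~$\Theta$.

Let $\Lie z$ be the common kernel of the roots in~$\Theta$. Then $\Lie a = \Lie a_\Theta \oplus \Lie z$, and $\exp \Lie z$ centralizes $\varphi(L)$. Let $B$ be the product of the groups~$B_\Psi$, and put
$$ H = \varphi(B) \exp \Lie z . $$
This group is closed, connected and solvable. Its dimension is $\dim \Lie a$, because $\dim B = \dim \Lie a_\Theta$.

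Let $b = k \exp(y) k'$ be the Cartan decomposition in~$L$ of an element of~$B$. For $z \in \Lie z$, we have
$$ \varphi(b) \exp z = \varphi(k) \exp(y+z) \varphi(k') , $$
and $\varphi(k)$ and $\varphi(k')$ lie in a fixed compact set. So \ref{BK}(\ref{BK-lip}) gives $W\mu(H) \approx W\bigl(\mu_L(B) + \Lie z\bigr)$, where $\mu_L$ is the Cartan projection of~$L$. The desired conclusion now follows from Proposition~\ref{block} and Remark~\ref{conjugate}.
\end{proof}

\begin{Lemma} \label{pigeon}
For every $v \in \Lie a$, there is a frame, such that each of its components~$\Psi$ satisfies either
\begin{enumerate}
\item \label{pigeon-zero} every root of~$\Psi$ vanishes at~$v$; or
\item \label{pigeon-reg} no marked root of~$\Psi$ vanishes at~$v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We write $v_i$ for the standard coordinates of~$v$.

\case{1}{Assume $\Phi$ is $B_r$ or~$C_r$.}
Because $r \ge 3$, either two coordinates are zero or two are nonzero.

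\case{2}{Assume $\Phi = A_r$.}
There are at least five coordinates. Either three are equal or three are distinct.

\case{3}{Assume $\Phi$ is $D_r$, $E_6$, $E_7$ or~$F_4$.}
Each of these contains a system~$D_4$ (of long roots), and we work inside it. For any three indices and any signs~$\epsilon_i$, the roots $\epsilon_i x_i - \epsilon_j x_j$ form an~$A_2$. So we seek three coordinates that become all equal, or all distinct, after changes of sign. Assume $|v_1| \ge |v_2| \ge |v_3| \ge |v_4|$. If $|v_1| = |v_3|$, use the first three coordinates. If $v_2 = 0$, use the last three. Otherwise, we have $|v_1| > |v_3| > -|v_2|$.

\case{4}{Assume $\Phi = E_8$.}
The argument of Case~3 provides one component. Apply it again in the orthogonal system~$E_6$ to obtain the other.
\end{proof}

\begin{Lemma} \label{tower}
For every $C > 0$, there is some $x \in \Lie a$, such that every frame has a component~$\Psi$ with $f_\Psi(x) \le -C$.
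\end{Lemma}

\begin{proof}
Let $y_1$ be large, and define $y_{j+1} = \exp(y_j^2)$. We will choose~$x$ so that every frame has a component with
\begin{equation} \label{gap}
m_\Psi(x) \le c \, y_{j-1} \quad \text{and} \quad M_\Psi(x) \ge y_j \qquad \text{for some $j \ge 2$,}
\end{equation}
where $c$ depends only on~$\Phi$. This suffices, because it implies $f_\Psi(x) \le c \, y_{j-1} - y_{j-1}^2$.

\case{1}{Assume $\Phi$ is $B_r$ or~$C_r$.}
Let $x = (y_1, \ldots, y_r)$. The frame given by the indices $i < j$ satisfies \eqref{gap}.

\case{2}{Assume $\Phi$ is $A_r$, $D_r$, $E_6$ or~$E_7$.}
Number the simple roots so that, for each~$j$, the coefficient of~$\alpha_j$ is at most~$1$ in every root that lies in the span of $\alpha_1, \ldots, \alpha_j$. Such a numbering is obtained from the inclusions
$$ A_1 \subset A_2 \subset \cdots, \qquad A_{r-1} \subset D_r, \qquad D_5 \subset E_6 \subset E_7 . $$
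Choose $x$ with $\alpha_j(x) = y_j$ for all~$j$.

Let $\beta$, $\gamma$ and $\beta + \gamma$ be the positive roots of a subsystem~$\Psi$ of type~$A_2$, and let $j$ be the largest index that occurs in $\beta + \gamma$. Then $j \ge 2$ and $(\beta + \gamma)(x) \ge y_j$. Because the coefficient of~$\alpha_j$ in $\beta + \gamma$ is~$1$, one of $\beta$ and~$\gamma$ involves only $\alpha_1, \ldots, \alpha_{j-1}$. Its value at~$x$ is at most $c \, y_{j-1}$, so \eqref{gap} holds.

\case{3}{Assume $\Phi = F_4$.}
Every frame lies in the system~$D_4$ of long roots, so Case~2 applies.

\case{4}{Assume $\Phi = E_8$.}
Number the simple roots of~$E_7$ as in Case~2, let $\alpha_8$ be the remaining simple root, and again take $\alpha_j(x) = y_j$. The highest root~$\theta$ is the only root in which the coefficient of~$\alpha_8$ exceeds~$1$. Hence the argument of Case~2 applies to every subsystem~$A_2$ that does not contain~$\theta$. The two components of a frame are orthogonal, so they cannot both contain~$\theta$.
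\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Let $H$ be as in Proposition~\ref{construct}, so $\delta_H(x) = \dist(x,\Omega) + O(1)$.

(1) Let $(X,Y)$ be a Jordan pair, and put $x_n = nX + (\log n) Y$. Choose $\epsilon \neq 0$ so that a root vanishes at $v = X + \epsilon Y$ only if it vanishes at both $X$ and~$Y$. Take a frame as in Lemma~\ref{pigeon}, and let $\Psi$ be one of its components.

If \ref{pigeon}(\ref{pigeon-zero}) holds, then every root of~$\Psi$ vanishes at~$x_n$, so $f_\Psi(x_n) = 0$.

If \ref{pigeon}(\ref{pigeon-reg}) holds, let $\alpha$ be a marked root of~$\Psi$. Either $\alpha(X) \neq 0$, or $\alpha(X) = 0$ and $\alpha(Y)$ is a nonzero integer, by \eqref{integral}. In both cases, $|\alpha(x_n)| \ge \log n$ for all large~$n$. Since $M_\Psi(x_n) \le Cn$, we see that $f_\Psi(x_n)$ is bounded below.

The components of the frame are orthogonal, so we may apply Remark~\ref{slack} to each one separately. It follows that $\dist(x_n, \Omega)$ is bounded. By Proposition~\ref{criterion}, no infinite discrete subgroup of~$G$ acts properly on $G/H$.

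(2) The finitely many functions~$f_\Psi$ are Lipschitz, so Lemma~\ref{tower} implies that $\dist(x,\Omega)$ is unbounded. Therefore $\delta_H$ is unbounded, and $H$ is not a Cartan-decomposition subgroup.
\end{proof}

\end{document}
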